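\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\bar{z}}
\newcommand{\bw}{\bar{w}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The split-type Monge-Amp\`ere equation]{A short proof of the solvability of the split-type Monge-Amp\`ere equation on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

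\begin{abstract}
In this paper, we give a short proof of the theorem of Fang and Jordan that the split-type Monge-Amp\`ere equation is uniquely solvable on compact complex surfaces with split tangent bundle. Instead of starting with the potential, we estimate one component of the unknown metric, which satisfies a scalar equation of porous medium type. The proof needs neither an estimate of mixed second derivatives nor a theorem of Evans-Krylov type, and it treats equal and unequal exponents together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a fully non-linear elliptic equation that Fang and Jordan \cite{FJ} introduced in order to construct canonical metrics on the following surfaces.

\begin{defn}
A connected complex surface $M$ has \emph{split tangent} if $T^{1,0}M=T^+\oplus T^-$ for two holomorphic line sub-bundles $T^\pm$.
\end{defn}

Products of curves, diagonal Hopf surfaces and Inoue surfaces of type $\mathcal S_M$ are examples. The compact ones are classified in \cite{Be,AG}, but we will not use the classification.

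\subsection{Notation and setting}

Throughout, $M$ is a compact surface with split tangent. A Hermitian metric is \emph{of split type} if $T^+$ and $T^-$ are orthogonal. Its Hermitian form is then a sum $\omega=\omega^++\omega^-$ of forms along the two summands. It is \emph{pluriclosed} if $\ii\del\delb\omega=0$. The splitting also gives $\del=\del_++\del_-$ on functions, and we put
\[
\Box u=\ii(\del_+\delb_+u-\del_-\delb_-u).
\]
We fix a smooth pluriclosed metric $\omega_0$ of split type. For a real function $u$ we write
\[
\omega_u=\omega_0+\Box u,\qquad
\lambda=\frac{\omega_u^+}{\omega_0^+},\qquad
\eta=\frac{\omega_u^-}{\omega_0^-},\qquad
dV=\omega_0^+\wedge\omega_0^-.
\]
Thus $\omega_u>0$ exactly when $\lambda>0$ and $\eta>0$.

\subsection{The split-type equation}

We prove the following result, which is the main theorem of \cite{FJ}. Numbered references to that paper follow its arXiv version.

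\begin{thm}[{Fang-Jordan \cite[Theorem 1.17]{FJ}}]\label{thm:main}
For all $\alpha,\beta>0$ and $F\in C^\infty(M)$, there is exactly one pair consisting of a metric $\omega_u=\omega_0+\Box u>0$, with $u\in C^\infty(M)$, and a number $\xi\in\R$ such that
\begin{equation}\label{eq:main}
\left(\frac{\omega_u^+}{\omega_0^+}\right)^{\beta}
=e^{F+\xi}\left(\frac{\omega_u^-}{\omega_0^-}\right)^{\alpha}.
\end{equation}
\end{thm}

The case $\alpha=\beta$ solves the prescribed Bismut Ricci problem, and the general case yields canonical metrics on Hopf surfaces \cite[Theorems 1.11 and 1.18]{FJ}.

Fang and Jordan treat $\alpha=\beta$ and $\alpha\ne\beta$ by different methods. In \cite[\S1.8]{FJ} they raise the questions of a uniform proof and of continuity in $\beta/\alpha$. Our estimates are uniform across $\alpha=\beta$. Continuity needs only the implicit function theorem once Theorem \ref{thm:main} is known, and we record it as well.

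\begin{cor}\label{cor:smooth}
Fix $F$ and normalize $\int_Mu\,dV=0$. For every $m$, the solution $(u,\xi)\in C^m(M)\times\R$ of \eqref{eq:main} depends smoothly on $(\alpha,\beta)\in(0,\infty)^2$.
\end{cor}

\subsection{Outline of the proof}

We may take $\alpha=1$ and $0<\beta\le1$. Since $\omega_u$ is pluriclosed and \eqref{eq:main} expresses $\eta$ through $\lambda$, the function $\lambda$ locally satisfies
\begin{equation}\label{eq:key}
(g\lambda)_{w\bw}+(k\lambda^\beta)_{z\bz}=0,
\end{equation}
where $g$ and $k$ are positive functions controlled by the data. This equation is of second order, has divergence form, and no longer involves $u$. We use it three times.

First, we rescale \eqref{eq:key} at a maximum point of $\lambda$. Alexandrov's maximum principle then bounds $\max\lambda^\beta$ by a multiple of $\int_M\lambda\,dV$, which Stokes' theorem controls. This also bounds $u$, whose Laplacian is $\lambda-\eta$. Second, the maximum principle bounds $\lambda^{\beta-1}$, so that \eqref{eq:key} is uniformly elliptic. Third, De Giorgi-Nash-Moser theory gives a positive lower bound and a H\"older bound for $\lambda$. The Schauder estimate for the fixed Laplacian then bounds $u$ in $C^{2,\gamma}$.

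\subsection{Related work}

The only earlier proof of Theorem \ref{thm:main} that we know is that of \cite{FJ}. For $\alpha\ne\beta$ it proceeds through $L^1$ and $C^0$ estimates for $u$, two maximum principle arguments for $\lambda$, a $W^{2,p}$ estimate, a bound for the full real Hessian, and Collins' Evans-Krylov theorem for operators of twisted type \cite{Co}. Jordan \cite{Jo} studies the corresponding flow, using Theorem \ref{thm:main} as an input. For closely related equations, see Streets \cite{St}, Streets-Warren \cite{SW} and Mooney-Savin \cite{MS}.

We keep from \cite{FJ} the continuity path, the bound for $\xi$, and the test function $\log\lambda+Au$. The pluriclosed identity behind \eqref{eq:key} is used there to apply the linearized operator to $\log\lambda$. Our inequality \eqref{eq:Llog}, and the comparison of $\lambda$ with $\eta$ at the minimum of the test function, have parabolic counterparts in \cite[\S4]{Jo}. What we add is the treatment of \eqref{eq:key} as an equation in its own right. This gives the upper bound without a $C^0$ estimate, and it gives the H\"older bound directly.

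Rescaling by the size of the solution is DiBenedetto's method of intrinsic scaling \cite{Di}; see \cite{DGV,BK} for anisotropic equations. Passing from a pointwise bound to a measure bound by Alexandrov's principle is a basic step of Krylov-Safonov theory. B{\l}ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz} use that step to estimate potentials in complex geometry, whereas we apply it to $\lambda$.

Section 2 states all the outside results that we need. Section 3 contains the estimates, and Section 4 completes the proof.

\section{Background}

First, we choose coordinates. Straightening a non-vanishing local holomorphic section of $T^-$ gives a holomorphic function $z$ with $\ker dz=T^-$. In the same way we find $w$ with $\ker dw=T^+$. Then $(z,w)$ is a chart, in which
\begin{equation}\label{eq:local}
\omega_0=\ii(g\,dz\wedge d\bz+h\,dw\wedge d\bw),\qquad
\lambda=1+\frac{u_{z\bz}}{g},\qquad \eta=1-\frac{u_{w\bw}}{h}.
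\end{equation}
The pluriclosed condition on $\omega_0$ reads $g_{w\bw}+h_{z\bz}=0$. Since $u_{z\bz w\bw}=u_{w\bw z\bz}$, every smooth $u$ satisfies
\begin{equation}\label{eq:pluri}
(g\lambda)_{w\bw}+(h\eta)_{z\bz}=0.
\end{equation}
By compactness, each point of $M$ is the center of such a chart that is defined on the unit ball $B\subset\C^2$ and is a translate of one of finitely many fixed charts. We use only these charts, and we may assume that $\log g$, $\log h$ and their derivatives are bounded on $B$ independently of the center.

Second, we recall three classical theorems.

\begin{thm}[Gauduchon \cite{Ga}]\label{thm:G}
For each Hermitian metric $\omega$ on a compact complex surface, there is a smooth real function $f$ with $\ii\del\delb(e^f\omega)=0$.
\end{thm}

In the next two statements, $B\subset\R^4$ is the unit ball. The symmetric matrix field $a$ and the vector field $b$ satisfy $\mu^{-1}I\le a\le\mu I$ and $|b|\le\mu$ on the domain in question, and $C$ and $\gamma\in(0,1)$ depend only on $\mu$.

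\begin{thm}[Alexandrov {\cite[Theorem 9.1]{GT}}]\label{thm:ABP}
Let $\Omega\subset B$ be a domain, and let $\phi\in C^2(\Omega)\cap C^0(\overline\Omega)$ vanish on $\del\Omega$. If $a^{ij}\phi_{ij}+b^i\phi_i\ge-N$ in $\Omega$ for a constant $N\ge0$, then $\sup_\Omega\phi\le CN|\Omega|^{1/4}$.
\end{thm}

\begin{thm}[De Giorgi-Nash-Moser {\cite[Corollary 8.21, Theorem 8.24]{GT}}]\label{thm:DGNM}
If $v>0$ is a smooth solution of $\Div(a\nabla v+bv)=0$ in $B$, then
\[
\sup_{B_{1/2}}v\le C\inf_{B_{1/2}}v,\qquad
\|v\|_{C^\gamma(B_{1/2})}\le C\sup_Bv.
\]
\end{thm}

Third, we use standard Schauder and $L^p$ theory. One consequence is that a $C^{2,\gamma}$ solution of \eqref{eq:main} with $\lambda,\eta>0$ is smooth, since the equation is elliptic at such a solution \cite[Lemma 17.16]{GT}. The other consequence we need is the following lemma. A subscript $0$ on a function space denotes the condition $\int_Mv\,dV=0$.

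\begin{lem}\label{lem:linear}
Let $a_\pm$ be smooth positive functions on $M$, and let
\[
Lv=a_+\frac{v_{z\bz}}{g}+a_-\frac{v_{w\bw}}{h}.
\]
For $m\ge0$ and $0<\gamma<1$, the map $(v,s)\mapsto Lv-s$ is an isomorphism from $C_0^{m+2,\gamma}(M)\times\R$ onto $C^{m,\gamma}(M)$. Moreover, $\osc v\le C_L\|Lv\|_{C^0}$ for all smooth $v$.
\end{lem}

\begin{proof}
Suppose $Lv=s$. Evaluating at a maximum and at a minimum of $v$ gives $s=0$, and then $v$ is constant by the strong maximum principle. So the map is injective. Under the identification $(v,s)\mapsto v+s$, it is a compact perturbation of the invertible operator $L-1\colon C^{m+2,\gamma}\to C^{m,\gamma}$. Hence it has index zero and is also surjective.

Since the kernel of $L$ consists of the constants, the $L^p$ estimate gives $\|v\|_{W^{2,5}}\le C\|Lv\|_{L^5}$ for $v$ of mean zero. The embedding $W^{2,5}\subset C^0$ yields the last assertion.
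\end{proof}

We write $\Delta_0$ for the operator with $a_+=a_-=1$. By \eqref{eq:local},
\begin{equation}\label{eq:lap}
\Delta_0u=\lambda-\eta.
\end{equation}

\section{A Priori Estimates}

Exchanging $T^+$ and $T^-$ replaces $(\alpha,\beta,F,\xi,u)$ by $(\beta,\alpha,-F,-\xi,-u)$ and leaves $\omega_u$ unchanged. So we may assume $\beta\le\alpha$. After taking the $\alpha$-th root of \eqref{eq:main} and renaming, we arrive at
\begin{equation}\label{eq:red}
\lambda^\beta=e^{F+\xi}\eta,\qquad \lambda,\eta>0,\qquad 0<\beta\le1.
\end{equation}
In this section, $(u,\xi)$ is a smooth solution of \eqref{eq:red} with $\int_Mu\,dV=0$, and $K$ is an upper bound for $\|F\|_{C^2}$. The positive constants $c$ and $C$ depend only on $(M,\omega_0)$, $K$, and a positive lower bound for $\beta$. In each chart we set $k=he^{-F-\xi}$. Then $h\eta=k\lambda^\beta$, and \eqref{eq:pluri} becomes \eqref{eq:key}.

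\subsection{The parameter and the mass}

\begin{lem}\label{lem:mass}
We have $|\xi|\le K$, $\max_M\lambda\ge1$ and $\int_M\lambda\,dV\le C$.
\end{lem}

\begin{proof}
At a maximum of $u$ we have $\lambda\le1\le\eta$, so $F+\xi\le0$ there. At a minimum of $u$ we have $\lambda\ge1\ge\eta$, so $F+\xi\ge0$ there. This proves the first two claims.

Put $\tau=\frac12e^{-2K}$, so that $\tau\eta\le\frac12\lambda^\beta\le\frac12(1+\lambda)$. By Theorem \ref{thm:G}, some metric $\hat\omega=e^f(\tau\omega_0^++\omega_0^-)$ is pluriclosed, where $f$ depends only on $\omega_0$ and $K$. Stokes' theorem gives
\[
0=\int_M\ii\del\delb u\wedge\hat\omega
=\int_M\big(\lambda-1+\tau(1-\eta)\big)e^f\,dV
\ge\frac12\int_M(\lambda-3)e^f\,dV,
\]
and the third claim follows.
\end{proof}

In particular, $\log k$ is bounded in $C^2(B)$ in each chart.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
We have $\lambda\le C$, $\eta\le C$ and $\osc u\le C$.
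\end{prop}

\begin{proof}
Let $\Lambda=\max_M\lambda\ge1$, and take the chart centered at a maximum point. For $x=(z,w)\in B$, define
\[
r=\Lambda^{(\beta-1)/2}\le1,\qquad v(x)=\frac{\lambda(rz,w)}{\Lambda},\qquad
\tilde g(x)=g(rz,w),\qquad \tilde k(x)=k(rz,w).
\]
Then $0<v\le1=v(0)$. Because $r\le1$, the functions $\log\tilde g$ and $\log\tilde k$ are still bounded in $C^2(B)$. Because $\Lambda^\beta r^{-2}=\Lambda$, equation \eqref{eq:key} keeps its form:
\[
(\tilde gv)_{w\bw}+(\tilde kv^\beta)_{z\bz}=0.
\]
In terms of the linear operator
\[
P\phi=\beta\tilde kv^{\beta-1}\phi_{z\bz}+\tilde g\phi_{w\bw}
+2\Real\big(\beta v^{\beta-1}\tilde k_z\phi_{\bz}+\tilde g_w\phi_{\bw}\big),
\]
this equation says that
\[
Pv=\beta(1-\beta)\tilde kv^{\beta-2}|v_z|^2-\tilde k_{z\bz}v^\beta-\tilde g_{w\bw}v\ge-C.
\]

Let $\phi=v-\frac12-|x|^2$, and let $\Omega$ be the component of $\{\phi>0\}$ that contains $0$. Since $v\le1$, we have $\overline\Omega\subset B$ and $\phi=0$ on $\del\Omega$. On $\Omega$ we have $\frac12<v\le1$. Hence $P$ is uniformly elliptic there with bounded coefficients, and $P\phi\ge-C$. Theorem \ref{thm:ABP} gives
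\[
\tfrac12=\phi(0)\le C|\Omega|^{1/4}.
\]
The image of $\Omega$ under $(z,w)\mapsto(rz,w)$ therefore has measure $r^2|\Omega|\ge cr^2$, and $\lambda>\Lambda/2$ on this image. Consequently
\[
\int_M\lambda\,dV\ge c\Lambda r^2=c\Lambda^\beta,
\]
and Lemma \ref{lem:mass} gives $\Lambda\le C$. The bound for $\eta$ follows from \eqref{eq:red}. The bound for $\osc u$ follows from \eqref{eq:lap} and Lemma \ref{lem:linear}.
\end{proof}

\begin{rem}
In the arXiv version of \cite{FJ}, the bound for $\osc u$ comes first. It rests on Theorem 6.4 there, which derives an $L^1$ bound for $u-\inf u$ from $\Delta_0u\ge-C$. That inequality alone does not imply such a bound, as one sees from cut-offs of $\log(|z|^2+|w|^2+\varepsilon)$ with $\varepsilon\to0$. We have not compared the journal version on this point. Proposition \ref{prop:upper} avoids this step and confirms its conclusion.
\end{rem}

\subsection{Uniform ellipticity}

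\begin{prop}\label{prop:elliptic}
The function $\sigma=\lambda^{\beta-1}=e^{F+\xi}\eta/\lambda$ satisfies $c\le\sigma\le C$.
\end{prop}

\begin{proof}
The lower bound follows from Proposition \ref{prop:upper}, because $\beta\le1$. For the upper bound, consider the linearized operator
\[
L\phi=\frac{\beta}{g\lambda}\phi_{z\bz}+\frac1{h\eta}\phi_{w\bw}.
\]
Every positive function $G$ satisfies $G(\log G)_{z\bz}\le G_{z\bz}$, and likewise in $w$. So \eqref{eq:pluri} implies
\[
h\eta\,(\log h\eta)_{z\bz}+g\lambda\,(\log g\lambda)_{w\bw}\le0.
\]
Divide by $gh\lambda\eta$ and substitute $\log h\eta=\log k+\beta\log\lambda$. This gives
\begin{equation}\label{eq:Llog}
L\log\lambda\le-\frac{(\log k)_{z\bz}}{g\lambda}-\frac{(\log g)_{w\bw}}{h\eta}
\le C_1\Big(\frac1\lambda+\frac1\eta\Big)
\end{equation}
for a controlled constant $C_1$. Also, by \eqref{eq:local},
\[
Lu=\beta-1-\frac\beta\lambda+\frac1\eta\le\frac1\eta-\frac\beta\lambda.
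\]
Let $A=(C_1+1)/\beta$, and let $p$ be a minimum point of $\log\lambda+Au$. At $p$,
\[
0\le L(\log\lambda+Au)\le\frac{C_1+A}{\eta}-\frac1\lambda.
\]
Thus $\eta/\lambda\le C_1+A$ at $p$, and so $\sigma(p)\le C$. By the choice of $p$, we have $\lambda\ge e^{-A\osc u}\lambda(p)$ on $M$. Hence $\sigma\le e^{(1-\beta)A\osc u}\sigma(p)\le C$, by Proposition \ref{prop:upper}.
\end{proof}

\subsection{The \texorpdfstring{$C^{2,\gamma}$}{C(2,gamma)} estimate}

\begin{thm}\label{thm:est}
There is $\gamma\in(0,1)$, depending on the same data as $c$ and $C$, such that
\[
c\,\omega_0\le\omega_u\le C\omega_0,\qquad \|u\|_{C^{2,\gamma}}+|\xi|\le C.
\]
\end{thm}

\begin{proof}
Let $\nabla_z$ and $\nabla_w$ be the real gradients in the two coordinate planes. Equation \eqref{eq:key} can be written as
\[
\nabla_z\cdot\big(\beta k\sigma\,\nabla_z\lambda+\lambda\,\sigma\nabla_zk\big)
+\nabla_w\cdot\big(g\,\nabla_w\lambda+\lambda\nabla_wg\big)=0.
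\]
By Proposition \ref{prop:elliptic}, Theorem \ref{thm:DGNM} applies to $\lambda$ in every chart. Cover the connected manifold $M$ by a fixed finite family of the balls $B_{1/2}$ and chain the Harnack inequalities. We obtain
\[
\min_M\lambda\ge c\max_M\lambda\ge c,\qquad \|\lambda\|_{C^\gamma}\le C\max_M\lambda\le C.
\]
By \eqref{eq:red}, also $\eta\ge c$ and $\|\eta\|_{C^\gamma}\le C$. Now \eqref{eq:lap} and Lemma \ref{lem:linear}, applied to the fixed operator $\Delta_0$, give
\[
\|u\|_{C^{2,\gamma}}\le C\|\lambda-\eta\|_{C^\gamma}\le C.\qedhere
\]
\end{proof}

\section{The Continuity Method}

For arbitrary $\alpha,\beta>0$, equation \eqref{eq:main} reads $\Psi(u,\xi)=F$, where
\[
\Psi(u,\xi)=\beta\log\lambda-\alpha\log\eta-\xi.
\]
This defines a smooth map into $C^{m,\gamma}(M)$ from the open convex subset $\{\omega_u>0\}$ of $C_0^{m+2,\gamma}(M)\times\R$. Its derivative is
\begin{equation}\label{eq:deriv}
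D\Psi_{(u,\xi)}(v,s)=\frac{\beta}{g\lambda}v_{z\bz}+\frac{\alpha}{h\eta}v_{w\bw}-s.
\end{equation}
By Lemma \ref{lem:linear}, this is an isomorphism whenever $u$ is smooth.

\subsection{Uniqueness}

Let $(u_1,\xi_1)$ and $(u_2,\xi_2)$ be smooth solutions, normalized to have mean zero. Integrating \eqref{eq:deriv} along the segment between them gives $L(u_1-u_2)-(\xi_1-\xi_2)=0$ for an operator $L$ as in Lemma \ref{lem:linear}. Hence $u_1=u_2$ and $\xi_1=\xi_2$.

\subsection{Openness and closedness}

For existence, we assume $\alpha=1$ and $\beta\le1$ as in Section 3. Let $S$ be the set of $t\in[0,1]$ for which $\Psi(u,\xi)=tF$ has a smooth solution with $\omega_u>0$. The pair $(0,0)$ shows that $0\in S$.

The set $S$ is open by the inverse function theorem in $C_0^{2,\gamma}(M)\times\R$, since $C^{2,\gamma}$ solutions are smooth.

To see that $S$ is closed, let $t_j\in S$ tend to $t$. Theorem \ref{thm:est} applies to the corresponding normalized solutions with one value of $K$. A subsequence therefore converges in $C^2(M)\times\R$ to a pair $(u,\xi)$ with $u\in C^{2,\gamma}(M)$, $\omega_u\ge c\,\omega_0$ and $\Psi(u,\xi)=tF$. This solution is smooth, so $t\in S$.

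Hence $S=[0,1]$, which proves Theorem \ref{thm:main}. \qed

\subsection{Dependence on the exponents}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The map $\Psi$ is jointly smooth in $(u,\xi,\alpha,\beta)$, and \eqref{eq:deriv} is invertible at each solution, including when $\alpha=\beta$. Near any $(\alpha,\beta)$, the implicit function theorem gives a smooth family of solutions in $C_0^{m+2,\gamma}(M)\times\R$. By regularity and uniqueness, these are the solutions of Theorem \ref{thm:main}.
\end{proof}

\end{document}
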